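\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Fl}{F_{\rm left}}
\newcommand{\Fb}{F_{\rm bulk}}
\newcommand{\Fr}{F_{\rm right}}

\begin{document}

\title{Exact asymptotics of thermoelectric transport in the open random hopping chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the exact large-length behavior, prefactor included, of disorder-averaged transport through a random hopping chain of $N$ sites connected to two baths. The result holds at any disorder strength and any nonzero temperature. The electrical conductance decays as $N^{-1/6}\exp[-\frac32(\pi^2\sigma^2N)^{1/3}]$, where $\sigma^2$ is the variance of the logarithm of the hopping. For the thermal conductance the exponent is larger by a factor $9^{1/3}$, so the Wiedemann-Franz law fails. The amplitudes depend on each bath only through the phase of its self-energy at the band center, and we give this dependence explicitly. For an unpinned chain between tight-binding baths they are independent of the contacts and of the bath bandwidths.
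\end{abstract}

\maketitle

A transport measurement probes a wire together with the baths that feed it, and one would like to know which features of the outcome belong to which. Roy and Di Ventra~\cite{RoyDiVentra} examined this question for three models of disordered electrons. They concluded from numerics that the baths leave the asymptotic length dependence unchanged but affect the magnitude of transport. For the random hopping model (RHM)~\cite{Dyson,Theodorou} they found that the mean transmission at the band center falls as $N^{-1/2}$. A Sommerfeld expansion then gives the electrical and thermal conductances the same length dependence. That expansion, however, takes the temperature to zero before $N\to\infty$. At fixed temperature or bias the currents are energy integrals of a transmission whose width shrinks with $N$, and its value at one energy does not determine them.

Much is known about the RHM near the band center $\om=0$. In the continuum limit this includes the distribution of the transmission at $\om=0$~\cite{Steiner}, its crossover away from $\om=0$~\cite{Ryu}, and the decay length $\sim\ln^2|\om|$ of the mean Green's function~\cite{Balents}. There are rigorous results on the density of states~\cite{Kotowski}, the Lyapunov exponent~\cite{DeMoor} and the spreading of wave packets~\cite{Markovic}. The closest precedent for the law found here is due to Fisher and Young~\cite{FisherYoung}. They used the strong-disorder renormalization group to obtain a mean gap $\sim N^{1/6}\exp(-{\rm const}\,N^{1/3})$, up to a nonuniversal prefactor, for the closed random Ising chain. The same kind of balance between rare samples and small energy scales operates below. We are not aware of an earlier determination of the energy-integrated currents of the open RHM or of their dependence on the baths.

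Our main result is an asymptotic equality for these currents, proved on the lattice without a weak-disorder approximation. We use the description of a wire as a random walk on the hyperbolic plane~\cite{Gertsenshtein}, and the analysis of such walks by unitary representations~\cite{Bougerol}. The difficulty is that the relevant energies tend to zero as $N$ grows, and the spectral gap of the transfer operator closes in this limit. We handle it by matching a bulk solution to two boundary layers. This idea was introduced for invariant measures of positive matrices by Derrida and Hilhorst~\cite{DH}, and was made rigorous in the critical case in Refs.~\cite{GG,Collin}.

The wire has the Hamiltonian
\begin{equation}
\mathcal H_W=-\sum_{l=1}^{N-1}t_l\,(c_l^\dag c_{l+1}+c_{l+1}^\dag c_l).
\end{equation}
The $t_l>0$ are independent and identically distributed, and $\ln t_l$ has a bounded density with compact support. This covers the uniform distribution of Ref.~\cite{RoyDiVentra}. We write $\la\cdots\ra$ for the disorder average, choose the energy unit so that $\la\ln t\ra=0$, and put $\sigma^2=\la\ln^2t\ra$. We set $\hbar$, $k_B$ and the carrier charge equal to one.

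Noninteracting baths with Fermi functions $n_L$ and $n_R$ are attached to sites $1$ and $N$. They enter the Green's function $\hat G=(\om-\hat H_W-\hat\Sigma)^{-1}$ through self-energies $\Sigma_L(\om)$ and $\Sigma_R(\om)$ on these sites, with $\im\Sigma_i\le0$. Any pinning potentials $\epsilon_L,\epsilon_R$ on the end sites are included in $\Sigma_i$. The steady particle and energy currents are~\cite{DharSen,RoyDiVentra}
\begin{equation}
j^p=\int\frac{d\om}{2\pi}\,\mT\,(n_L-n_R),\qquad
j^u=\int\frac{d\om}{2\pi}\,\om\,\mT\,(n_L-n_R),
\end{equation}
where $\mT(\om)=4\,\im\Sigma_L\,\im\Sigma_R\,|G_{1N}|^2$. We assume only that each $\Sigma_i$ is continuous at $\om=0$ with $\im\Sigma_i(0)<0$, and we define
\begin{equation}
c_i=\frac{\re\Sigma_i(0)}{\im\Sigma_i(0)},\qquad i=L,R.
\end{equation}
A tight-binding bath with hopping $\gamma_i$ and contact $\gamma_i'$ has $c_i=-\epsilon_i\gamma_i/\gamma_i'^2$.

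Besides $\sigma$, one more property of the disorder is needed. The recursion $b\to1+(t/t')^2b$, with $t,t'$ independent hoppings, has a locally finite invariant measure $\nu$, which is unique up to a factor~\cite{BBE}. We show below that this factor can be chosen so that, for some $\delta>0$,
\begin{equation}
\nu([1,b])=\ln b+\kappa+O(b^{-\delta}).\label{kappa}
\end{equation}
This defines a constant $\kappa$ that does not involve the baths.

\medskip
\emph{Results --} Let $r\ge1$, and let $w$ be an integrable function with $w(\om)=[w_0+o(1)]\,|\om|^{r-1}$ as $\om\to0$. We prove that, as $N\to\infty$,
\begin{equation}
\int\frac{d\om}{2\pi}\,w(\om)\la\mT(\om)\ra=[w_0+o(1)]\,I_r,\label{main}
\end{equation}
where
\begin{equation}
I_r=e^{r\kappa}A_r\sqrt{\frac{2}{3\pi X_r}}\;e^{-3X_r/2},\qquad X_r=(\pi^2\sigma^2r^2N)^{1/3}.\label{Ir}
\end{equation}
The amplitude $A_r$ is strictly positive and independent of the disorder. It is
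\begin{equation}
A_r=\int_0^\infty ds\,m(s)\left[B_+e^{r\ell_+}+(-1)^NB_-e^{r\ell_-}\right],\qquad
B_\pm=R_\pm\,g_\pm(c_L)\,g_\pm(c_R),\label{A}
\end{equation}
where, with $\psi$ the digamma function,
\begin{align}
m(s)&=\frac{2\pi s\tanh\pi s}{\cosh\pi s},\qquad
R_+=\frac4{R_-}=\left|\frac{\Gamma(\frac14+\frac{is}2)}{\Gamma(\frac34+\frac{is}2)}\right|^2,\nonumber\\
\ell_\pm&=\psi(1)-\re\psi(\tfrac12+is)\pm\frac{\pi}{2\cosh\pi s},\nonumber\\
g_+(c)&={}_2F_1(\tfrac14+\tfrac{is}2,\tfrac14-\tfrac{is}2;\tfrac12;-c^2),\nonumber\\
g_-(c)&=c\;{}_2F_1(\tfrac34+\tfrac{is}2,\tfrac34-\tfrac{is}2;\tfrac32;-c^2).\label{defs}
\end{align}

Taking $r=1$ gives the mean current at arbitrary chemical potentials and nonzero temperatures,
\begin{equation}
\la j^p\ra=[n_L(0)-n_R(0)+o(1)]\,I_1 .
\end{equation}

For linear response at temperature $T>0$ and chemical potential $\mu$, let $n_F$ be the Fermi function and $\mathcal L_j=\int\frac{d\om}{2\pi}\om^j(-n_F')\la\mT\ra$. The mean currents, which describe many independent wires in parallel, have conductance $\mathcal G=\mathcal L_0$ and thermopower $\mathcal S=(\mathcal L_1/\mathcal L_0-\mu)/T$. The thermal conductance at zero mean particle current is $\mathcal K=(\mathcal L_2-\mathcal L_1^2/\mathcal L_0)/T$. Equation~(\ref{main}) gives $\mathcal L_1=O(I_2)$, and $I_2^2/I_1=o(I_3)$ because $2\cdot4^{1/3}-1>9^{1/3}$. Hence
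\begin{equation}
\mathcal G\simeq\frac{I_1}{4T\cosh^2(\mu/2T)},\qquad
\mathcal K\simeq\frac{I_3}{4T^2\cosh^2(\mu/2T)},\qquad
\mathcal S\to-\frac\mu T,
\end{equation}
where $\simeq$ means that the ratio tends to one. The Lorenz number therefore vanishes:
\begin{equation}
\frac{\mathcal K}{T\mathcal G}\simeq\frac{e^{2\kappa}A_3}{3^{1/3}T^2A_1}\,
\exp\!\left[-\tfrac32(9^{1/3}-1)(\pi^2\sigma^2N)^{1/3}\right].
\end{equation}
For $\mu\ne0$ the electronic figure of merit $T\mathcal S^2\mathcal G/\mathcal K\simeq\mu^2I_1/I_3$ diverges. Disorder alone thus produces the narrow energy filter discussed by Mahan and Sofo~\cite{Mahan}, although at vanishing power.

Equation~(\ref{A}) also settles how the baths affect the magnitude. For an unpinned wire between tight-binding baths, $c_L=c_R=0$ and $A_r=\int_0^\infty mR_+e^{r\ell_+}ds$ is a pure number. Nonideal contacts then leave the leading asymptotics entirely unchanged, which is an exception to the general reduction reported in Ref.~\cite{RoyDiVentra}. With pinning, the three parameters of each end act only through $\epsilon_i\gamma_i/\gamma_i'^2$. For $c_L=c_R\ne0$ we have $B_->0$ at almost every $s$, so even chains conduct better than odd ones by a factor that survives as $N\to\infty$.

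We now prove Eq.~(\ref{main}). Below, $C$ and $\delta$ are positive constants that may change from line to line. They may depend on the disorder, the baths and $s$, but not on $N$ or $\om$.

\medskip
\emph{Transfer operator --} We may assume $\im\Sigma_i(\om)<0$, since other energies carry no current. Define points of the upper half plane by
\begin{equation}
z_1=-\Sigma_L,\qquad z_{l+1}=-\frac{t_l^2}{\om+z_l},\qquad z_*=\bar\Sigma_R-\om .\label{map}
\end{equation}
Gaussian elimination gives $|G_{1N}|=|z_N-\bar z_*|^{-1}\prod_{l<N}t_l/|\om+z_l|$. The square of the product equals $\im z_N/\im z_1$. Thus
\begin{equation}
\mT=\frac{4\,\im z_N\,\im z_*}{|z_N-\bar z_*|^2}=\frac{2}{1+\cosh d}
=\int_0^\infty ds\,m(s)\,P_{-1/2+is}(\cosh d),\label{mehler}
\end{equation}
where $d$ is the hyperbolic distance from $z_N$ to $z_*$. The last step is Mehler's formula for the Legendre functions. It implies $\int m\,ds=1$, and we shall also use $|P_{-1/2+is}|\le P_{-1/2}$. The substitution $(\om,\Sigma_i)\to(-\om,-\bar\Sigma_i)$ preserves both $\mT$ and $A_r$. We therefore take $\om>0$ and put $\Lambda=\ln(1/\om)$.

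Fix $s\ge0$ and let $\beta=\frac12+is$. The functions $v_z(x)=[\im z/(\pi|x-z|^2)]^\beta$ are unit vectors in $L^2(\mathbb R)$. The Poisson integral for the Legendre function reads $P_{-1/2+is}(\cosh d)=(v_{z_N},v_{z_*})$, with the inner product antilinear in its first entry. A M\"obius map $\mathsf g$ of the half plane acts unitarily by $f\to|\mathsf g'|^\beta f\circ\mathsf g$, and this sends $v_{\mathsf gz}$ to $v_z$. Averaging over the independent maps in Eq.~(\ref{map}) gives
\begin{equation}
\la\mT\ra=\int_0^\infty ds\,m(s)\,\Phi_s,\qquad
\Phi_s=(v_{z_1},Q^{N-1}v_{z_*}),\qquad|\Phi_s|\le\Phi_0 .\label{Phi}
\end{equation}
Here $Q=UJD$, with
\[
Uf(x)=f(x+\om),\qquad Jf(x)=|x|^{-2\beta}f(-1/x),\qquad Df(x)=\la t^{2\beta}f(t^2x)\ra .
\]
The operators $U$ and $J$ are unitary, and $D$ is a contraction.

We identify $f$ unitarily with the two-component function $F(u)=e^{\beta u}(f(e^u),f(-e^u))$. A constant $F=a\in\mathbb C^2$ corresponds to the function $\varphi_a$ equal to $a_1|x|^{-\beta}$ for $x>0$ and $a_2|x|^{-\beta}$ for $x<0$. If $\tau$ exchanges the two components, then
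\[
JF(u)=\tau F(-u),\qquad DF(u)=\la F(u+2\ln t)\ra,\qquad JDJ=D^\dag .
\]
So $D$ multiplies the Fourier transform by $\chi(k)=\la t^{2ik}\ra$. For $u+\Lambda\gg1$, the operator $U$ only displaces $u$ by $O(e^{-u-\Lambda})$ and multiplies by $1+O(e^{-u-\Lambda})$.

Let $\mE(f)=\|f\|^2-\|Df\|^2$. We have $1-|\chi|^2=4\sigma^2k^2+O(k^4)$. Since $\ln t$ has a density, also $1-|\chi|^2\ge\delta\min(k^2,1)$. Plancherel's theorem then gives
\begin{equation}
\|F(\cdot+y)-F\|^2\le C(1+y^2)\mE(f),\quad\|Df-f\|^2\le C\mE(f),\quad\mE(JDf)\le\mE(f).\label{form}
\end{equation}

\medskip
\emph{Confinement and spectral gap --} We first show that a nonzero energy acts as a pair of absorbing walls at $u=\pm\Lambda$. For each $p\ge1$ there is a constant $C_p$ such that
\begin{equation}
\int_{|x|\le p\om}\left(|f|^2+|Uf|^2\right)dx\le C_p\,[\mE(f)+\mE(Uf)].\label{wall}
\end{equation}
To see this, rescale $x$ so that $\om=1$, and denote the bracket by $\alpha^2$. Integrating the first bound in Eq.~(\ref{form}) over $y$ shows that, on any fixed bounded interval, $F$ is within $O(\alpha)$ of a constant in $L^2$. Hence $f=\varphi_a+O(\alpha)$ and $Uf=\varphi_{a'}+O(\alpha)$ on the set $\frac14\le|x|\le p+3$, for some $a,a'$. It follows that $\varphi_a(x+1)-\varphi_{a'}(x)=O(\alpha)$ on $[1,2]$ and on $[-3,-2]$. The functions $|x+1|^{-\beta}$ and $|x|^{-\beta}$ are linearly independent on each interval, so $a,a'=O(\alpha)$. Thus $f=O(\alpha)$ on the above set and on its translate by one. Together these cover $[-p-1,p+1]$, which proves Eq.~(\ref{wall}).

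Now put $f_j=Q^jf$ and $\Delta(f)=\|f\|^2-\|Q^3f\|^2=\sum_{j=0}^2\mE(f_j)$. Equation~(\ref{wall}) applied to $JDf_0$ controls $f_1$ at small $|x|$. Applied to $JDf_1$, it controls $Df_1$ at large $|x|$. With Eq.~(\ref{form}) we obtain
\begin{equation}
\int_{|u|\ge\Lambda-\ln p}|F_1|^2du\le C_p\,\Delta(f).\label{twowalls}
\end{equation}
If $\om\ge\om_0$ with $\om_0\in(0,1)$ fixed, the choice $p=1/\om_0$ covers the whole line. Then $\|Q^3f\|^2\le\|f_1\|^2\le C\Delta(f)$, and so
\begin{equation}
\sup_{\om\ge\om_0}\|Q^3\|<1.\label{far}
\end{equation}

For small $\om$, let $a_\pm=(1,\pm1)/\sqrt2$. Define $e^0_\pm(u)=\Lambda^{-1/2}a_\pm\cos(\pi u/2\Lambda)$ for $|u|\le\Lambda$ and $e^0_\pm=0$ elsewhere. We claim that, for any sequence of unit vectors $f$ with $\Lambda\to\infty$,
\begin{equation}
(e^0_\pm,f)\to0\quad\Longrightarrow\quad\liminf\Lambda^2\Delta(f)\ge12\pi^2\sigma^2.\label{gap}
\end{equation}
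We may pass to a subsequence on which $\Lambda^2\Delta$ tends to its lower limit, and assume this limit finite. Consider the rescaled functions $\Lambda^{1/2}F_j(\Lambda y)$. Their squared Fourier transforms have bounded integrals against $\min(k^2,\Lambda^2)$. For $j=1$ the weight outside $|y|\le1$ tends to zero by Eq.~(\ref{twowalls}). By the Kolmogorov-Riesz criterion, a subsequence of the rescaled $F_1$ converges in $L^2$ to a unit vector $F_\infty$ supported in $[-1,1]$.

After rescaling, $U^{\pm1}$ tends strongly to the identity on functions supported in $[-1,1]$, as one checks on smooth functions supported in the interior. Also $\|Df_j-f_j\|\to0$. Hence the rescaled $F_0$ and $F_2$ both converge to $JF_\infty$. Fatou's lemma in Fourier space gives $\liminf\Lambda^2\mE(f_j)\ge4\sigma^2\|F_\infty'\|^2$ for $j=0,1,2$. So $F_\infty$ has a square-integrable derivative on $\mathbb R$ and vanishes at $y=\pm1$. It is orthogonal to both lowest Dirichlet modes $a_\pm\cos(\pi y/2)$. Therefore $\|F'_\infty\|^2\ge\pi^2$, which proves Eq.~(\ref{gap}).

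\medskip
\emph{Boundary layer --} The amplitude requires the positions of the walls to within $o(1)$. We begin with Eq.~(\ref{kappa}), constructing $\nu$ as in Ref.~\cite{BBE}. Similar expansions are proved in Refs.~\cite{GG,Collin}.

Let $\eta=2\ln(t/t')$, and let $q$ be its density. Consider $b_n=1+e^{\eta_n}b_{n-1}$ and $S_n=\eta_1+\dots+\eta_n$. The first time $n_*$ at which $S_n<0$ has a tail probability of order $n^{-1/2}$~\cite{Feller}, so $\la n_*\ra=\infty$ and $\la\ln n_*\ra<\infty$. The affine map $b_0\to b_{n_*}$ has slope $e^{S_{n_*}}<1$ and intercept in $[1,n_*]$. It therefore has a stationary law on $[1,\infty)$. Draw $b_0$ from this law, and let $\nu$ be the mean occupation measure of $b_0,\dots,b_{n_*-1}$. This measure is invariant and has infinite mass.

Put $V(y)=\nu([1,e^y])$, with $V=0$ for $y<0$. Since $b_n\ge e^{S_n}$, $V(y)$ is at most the mean number of $n<n_*$ with $S_n\le y$. By the duality lemma this is a renewal function of ladder heights~\cite{Feller}, so $V(y)\le C(1+|y|)$. Invariance reads
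\begin{equation}
(q*V)(y)=V(\ln(1+e^y)).\label{inv}
\end{equation}
Because $q$ is bounded with compact support, Eq.~(\ref{inv}) implies $V'(y)=O(y)$ at large $y$. Hence $\rho=q*V-V$ is $O(ye^{-y})$ there, and it vanishes for large negative $y$.

Denote two-sided Laplace transforms by a tilde. The transform of $q*V$ is $\tilde q\tilde\rho/(\tilde q-1)$. The function $\tilde q$ is a product of two transforms of bounded, compactly supported densities. It is thus integrable on vertical lines and decays uniformly in vertical strips. On the imaginary axis it equals $|\chi|^2$. In a narrow strip around that axis, the only zero of $\tilde q-1$ is therefore a double zero at the origin. Moving the inversion contour across it shows that $q*V$, and hence $V$, is an affine function of $y$ up to $O(e^{-\delta y})$. The slope is positive because $\nu$ is infinite, and normalizing it to one gives Eq.~(\ref{kappa}). A second use of Eq.~(\ref{inv}) shows that $\nu$ has a density bounded by $C/b$.

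For $a\in\mathbb C^2$ we now define
\begin{equation}
h(x)=\int\nu(db)\,\varphi_a(x+b).
\end{equation}
The bound on the density gives $|h|\le C$ and $|h(x)-h(x')|\le C|x-x'|^{1/2}$. The homogeneity of $\varphi_a$, the symmetry of $\eta$ and the invariance of $\nu$ give
\begin{equation}
(D^\dag Dh)(x+1)=\Big\la\int\nu(db)\,\varphi_a(x+1+e^{-\eta}b)\Big\ra=h(x).\label{harm}
\end{equation}

At large $|x|$ we may replace $\nu$ by a mass $\kappa$ at $b=0$ plus the measure $db/b$ on $b>1$. Take $\delta<1$ in Eq.~(\ref{kappa}). The window $|x+b|<|x|^{1-\delta}$ contributes $O(|x|^{-(1+\delta)/2})$ for either measure. Outside it, integration by parts and Eq.~(\ref{kappa}) bound the difference by the same amount. The two-component form $H$ of $h$ therefore satisfies, with a smaller $\delta$,
\begin{equation}
H(y)=(y+\kappa)a+\hat Ma+O(e^{-\delta y}),\qquad y\to\infty.\label{Has}
\end{equation}
The two components of $\hat Ma$ are $\int_0^\infty[\varphi_a(\pm1+b)-\varphi_a(\pm1)\mathbf 1_{b<1}]\,db/b$. These are beta-function integrals, and they give
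\begin{equation}
\hat M=\begin{pmatrix}\psi(1)-\psi(\beta)&0\\ \pi/\cosh\pi s&\psi(1)-\psi(\bar\beta)\end{pmatrix},
\qquad(a_\pm,\hat Ma_\pm)=\ell_\pm .
\end{equation}

\medskip
\emph{Approximate eigenvectors --} Fix a sign $\varsigma=\pm$, and take $a=a_\varsigma$ and $\ell=\ell_\varsigma$. Then $\hat Ma=\ell a+a^\perp$, with $\tau a=\varsigma a$ and $\tau a^\perp=-\varsigma a^\perp$. Put
\[
k=\frac{\pi}{2(\Lambda+\kappa+\ell)},\qquad\lambda_\varsigma=\varsigma|\chi(k)|,\qquad u_0=\frac{\arg\chi(k)}{2k}=O(k^2),
\]
and define
\begin{align*}
\Fb(u)&=a\cos k(u-u_0)-k\,a^\perp\sin k(u-u_0),\\
\Fl(u)&=kH(u+\Lambda),\qquad\Fr=\varsigma JD\Fl .
\end{align*}
These functions obey the exact relations
\begin{equation}
JD\Fb=\lambda_\varsigma\Fb,\qquad JD\Fl=\varsigma\Fr,\qquad UJD\Fr=\varsigma\Fl,\label{exact}
\end{equation}
the last of which is Eq.~(\ref{harm}). Let $W=\ln^2\Lambda$. We define $e_\varsigma$ by setting $\Lambda^{1/2}e_\varsigma$ equal to $\Fl$ for $u<W-\Lambda$, to $\Fb$ for $|u|\le\Lambda-W$, and to $\Fr$ for $u>\Lambda-W$.

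By Eq.~(\ref{exact}), the norm of $\Lambda^{1/2}(Q-\lambda_\varsigma)e_\varsigma$ has only three contributions.

(i) The operator $D$ mixes different pieces within a bounded distance of the junctions. At $u=y-\Lambda$, Taylor expansion gives
\[
\Fb=k[(y+\kappa+\ell)a+a^\perp]+O(k^3(1+|y|)^3).
\]
By Eq.~(\ref{Has}), $\Fl-\Fb=O(k^3W^3)$ near the left junction. Applying $\varsigma JD$ gives the same bound for $\Fr-\Fb$ near the right one. The contribution is $O(k^3W^3)$.

(ii) On the outer pieces the factor in Eq.~(\ref{exact}) is $\varsigma$ instead of $\lambda_\varsigma$. These pieces have norm $O(kW^{3/2})$, so this contributes $O(k^3W^{3/2})$.

(iii) The operator $U$ moves the junctions by $O(e^{-W})$, and differs slightly from the identity on the middle and right pieces. The function $\Fb$ is bounded and Lipschitz. On the right piece the displacement is $O(e^{W-2\Lambda})$, and the bounds on $h$ give $|H(y)|\le Ce^{y/2}$ and $|H(y+y')-H(y)|\le C|y'|^{1/2}(e^{y/2}+e^y)$ for $|y'|\le1$. The total is $O(e^{-W/2})$, which is smaller than any power of $1/\Lambda$.

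Altogether,
\begin{equation}
\|(Q-\lambda_\varsigma)e_\varsigma\|=O(\varepsilon),\qquad\varepsilon=\Lambda^{-10/3}.\label{quasi}
\end{equation}
The reflection $\tau$ commutes with $J$ and $D$ and satisfies $\tau U\tau=U^{-1}$. Hence $Q^\dag U\tau=U\tau Q$, and $\hat e_\varsigma=\varsigma U\tau e_\varsigma$ obeys Eq.~(\ref{quasi}) with $Q^\dag$ in place of $Q$. Both $e_\varsigma$ and $\hat e_\varsigma$ differ from $e^0_\varsigma$ by $o(1)$ in norm.

The baths enter through the overlaps of these vectors with $v_z$. The function $\Lambda^{1/2}e_\varsigma(u)$ is uniformly bounded and tends pointwise to $a_\varsigma$. The two-component form of $v_z$ is $O(e^{-|u|/2})$, and $U^{-1}v_z=v_{z+\om}$. So $\Lambda^{1/2}(v_z,e_\pm)$ and $\Lambda^{1/2}(v_z,\hat e_\pm)$ both converge, locally uniformly in $z$, to
\[
\frac{Y(c)\pm Y(-c)}{\sqrt2},\qquad Y(c)=(2\pi)^{-\bar\beta}\int_{-\infty}^\infty\frac{du}{(\sqrt{1+c^2}\cosh u-c)^{\bar\beta}},
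\]
where $c=\re z/\im z$. As a function of $z$, $\bar v_z(x)$ is an eigenfunction of the hyperbolic Laplacian. This gives $[(1+c^2)Y']'+(\frac14+s^2)Y=0$, whose even and odd solutions are $g_+$ and $g_-$. The two limits are thus $\sqrt2\,Y(0)g_+(c)$ and $\sqrt2\,Y'(0)g_-(c)$. The integral $\int\cosh^{-\alpha}u\,du=\sqrt\pi\,\Gamma(\frac\alpha2)/\Gamma(\frac{\alpha+1}2)$ gives $2|Y(0)|^2=R_+$ and $2|Y'(0)|^2=R_-$. As $\om\to0$ we have $c\to c_L$ for $z_1$ and $c\to-c_R$ for $z_*$. Therefore
\begin{equation}
\Lambda\,(v_{z_1},e_\pm)(\hat e_\pm,v_{z_*})\to\pm B_\pm .\label{overlap}
\end{equation}

\medskip
\emph{Long chains --} Since $\lambda_+-\lambda_-\to2$, Eq.~(\ref{quasi}) and its adjoint version imply $(\hat e_\pm,e_\mp)=O(\varepsilon)$. Multiplying $\hat e_\pm$ by $1+o(1)$ and adding terms of norm $O(\varepsilon)$, we can make the two pairs exactly biorthogonal. Let $\Pi_\pm f=(\hat e_\pm,f)e_\pm$ and $\Pi=1-\Pi_+-\Pi_-$. In operator norm,
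\[
Q^3=Q_0+O(\varepsilon),\qquad Q_0=\lambda_+^3\Pi_++\lambda_-^3\Pi_-+\Pi Q^3\Pi .
\]
For a unit vector $f$ in the range of $\Pi$ we have $(e_\pm^0,f)=o(1)$. Equation~(\ref{gap}) then gives $\|Q_0f\|\le1-5\pi^2\sigma^2/\Lambda^2$ for large $\Lambda$. In contrast, $\lambda=\max|\lambda_\pm|$ satisfies $\lambda^3=1-[\frac32+o(1)]\pi^2\sigma^2/\Lambda^2$. Consequently
\begin{equation}
\|Q_0^n\Pi\|\le C\lambda^{3n}e^{-\delta n/\Lambda^2},\qquad\|Q_0^n\|\le C\lambda^{3n},\qquad\|Q^{3n}\|\le C\lambda^{3n}e^{C\varepsilon n},\label{powers}
\end{equation}
where the last bound follows by expanding in $Q^3-Q_0$. With $\theta=\pi^2\sigma^2N/\Lambda^3$, the expansion of $\chi$ gives
\begin{equation}
N\ln|\lambda_\pm|=-\frac{\pi^2\sigma^2N}{2\Lambda^2}+\theta(\kappa+\ell_\pm)+O(N/\Lambda^4).\label{eig}
\end{equation}
Using these estimates at $s=0$, we get for all $N$ and all large $\Lambda$
\begin{equation}
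\la\mT\ra\le\Phi_0\le C\exp\left[-\frac{\pi^2\sigma^2N}{2\Lambda^2}\Big(1-\frac C\Lambda\Big)\right].\label{upper}
\end{equation}

Now let $\theta$ stay in a compact subset of $(0,\infty)$. Write $N-1=3n+j$ with $j\in\{0,1,2\}$, and put $v=v_{z_1}$ and $v'=Q^jv_{z_*}$. Then $(\hat e_\pm,v')=\lambda_\pm^j(\hat e_\pm,v_{z_*})+O(\varepsilon)$. All the overlaps are $O(\Lambda^{-1/2})$, so $\|Q_0^iv'\|$ and $\|(Q_0^\dag)^iv\|$ are at most $C\lambda^{3i}\alpha_i$, where $\alpha_i=\Lambda^{-1/2}+e^{-\delta i/\Lambda^2}$. Two applications of the telescoping identity for $Q^{3n}-Q_0^n$ give
\[
\frac{|(v,(Q^{3n}-Q_0^n)v')|}{\lambda^{3n}}\le C\varepsilon\sum_{i<n}\alpha_i\alpha_{n-1-i}+C\varepsilon^2e^{C\varepsilon n}\Big(\sum_{i<n}\alpha_i\Big)^2 .
\]
Since $n$ is of order $\Lambda^3$, the right side is $O(\varepsilon\Lambda^2+\varepsilon^2\Lambda^5)=o(1/\Lambda)$. By Eq.~(\ref{powers}), the term $Q_0^n\Pi$ contributes only $O(e^{-\delta\Lambda})$ on the same scale. Equations~(\ref{overlap}) and (\ref{eig}) therefore yield, uniformly in $\theta$,
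\[
\Lambda\,e^{\pi^2\sigma^2N/2\Lambda^2}\,\Phi_s=e^{\theta\kappa}\left[B_+e^{\theta\ell_+}+(-1)^NB_-e^{\theta\ell_-}\right]+o(1).
\]
This holds for each fixed $s$. The bound $|\Phi_s|\le\Phi_0$ lets us integrate over $s$ by dominated convergence, and we find
\begin{equation}
\la\mT(\om)\ra=\frac{e^{\theta\kappa}A_\theta+o(1)}{\Lambda}\,\exp\left(-\frac{\pi^2\sigma^2N}{2\Lambda^2}\right).\label{point}
\end{equation}
Here $A_\theta$ is given by Eq.~(\ref{A}) and is continuous in $\theta$.

The amplitude $A_\theta$ is manifestly positive when $c_L=c_R=0$. The maps in Eq.~(\ref{map}) are isometries, so near $\om=0$ a change of baths alters $d$ by a bounded amount and $\mT$ by a bounded factor. Hence $A_\theta>0$ for all baths.

It remains to integrate over energy. By Eq.~(\ref{far}) at $s=0$, the region $\om\ge\om_0$ contributes $O(e^{-\delta N})$. For $\om<\om_0$ put $\Lambda=yX_r/r$. Then
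\[
\om^r=e^{-X_ry},\qquad\frac{\pi^2\sigma^2N}{2\Lambda^2}=\frac{X_r}{2y^2},\qquad\theta=\frac r{y^3}.
\]
The range $y>2$ contributes $O(e^{-2X_r})$, because $\mT\le1$. The range $y<\frac12$ contributes $O(e^{-7X_r/4})$ by Eq.~(\ref{upper}), if $\om_0$ is small enough. In between, Eq.~(\ref{point}) applies, and the two signs of $\om$ together give
\[
\frac1\pi\int_{1/2}^2\frac{dy}{y}\left[w_0e^{\theta\kappa}A_\theta+o(1)\right]\exp\left[-X_r\Big(y+\frac1{2y^2}\Big)\right].
\]
The function $y+1/(2y^2)$ has its minimum $\frac32$ at $y=1$, where its second derivative is $3$ and $\theta=r$. Laplace's method gives Eqs.~(\ref{main}) and (\ref{Ir}), which completes the proof.

\medskip
In conclusion, we have obtained both the length dependence and the magnitude of mean thermoelectric transport in the open RHM. The decay law belongs to the wire alone, as Ref.~\cite{RoyDiVentra} proposed. At any nonzero temperature, however, it is a stretched exponential with different constants for charge and heat. The amplitude is the product of a disorder factor and the explicit bath factor of Eq.~(\ref{A}). These statements concern disorder averages for coherent, noninteracting electrons, with $N\to\infty$ at fixed temperature and contacts. We have not treated single samples or the other two models of Ref.~\cite{RoyDiVentra}, and we have not estimated the length at which the asymptotic regime sets in. A natural next problem is the chiral wire with an odd number of channels, which also has a critical band center.

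\begin{thebibliography}{99}
\bibitem{RoyDiVentra} D. Roy and M. Di Ventra, \emph{Thermoelectric phenomena in disordered open quantum systems}, arXiv:0912.1367.
\bibitem{Dyson} F. J. Dyson, Phys. Rev. {\bf 92}, 1331 (1953).
\bibitem{Theodorou} G. Theodorou and M. H. Cohen, Phys. Rev. B {\bf 13}, 4597 (1976).
\bibitem{Steiner} M. Steiner, Y. Chen, M. Fabrizio, and A. O. Gogolin, Phys. Rev. B {\bf 59}, 14848 (1999).
\bibitem{Ryu} S. Ryu, C. Mudry, and A. Furusaki, Phys. Rev. B {\bf 70}, 195329 (2004).
\bibitem{Balents} L. Balents and M. P. A. Fisher, Phys. Rev. B {\bf 56}, 12970 (1997).
\bibitem{Kotowski} M. Kotowski and B. Vir\'ag, Commun. Math. Phys. {\bf 352}, 905 (2017).
\bibitem{DeMoor} J. De Moor, C. Sadel, and H. Schulz-Baldes, arXiv:2411.11063.
\bibitem{Markovic} D. Markovi\'c and H. Schulz-Baldes, arXiv:2609.28688.
\bibitem{FisherYoung} D. S. Fisher and A. P. Young, Phys. Rev. B {\bf 58}, 9131 (1998).
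\bibitem{Gertsenshtein} M. E. Gertsenshtein and V. B. Vasil'ev, Theory Probab. Appl. {\bf 4}, 391 (1959).
\bibitem{Bougerol} P. Bougerol, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 14}, 403 (1981).
\bibitem{DH} B. Derrida and H. J. Hilhorst, J. Phys. A {\bf 16}, 2641 (1983).
\bibitem{GG} G. Giacomin and R. L. Greenblatt, arXiv:2105.00018.
\bibitem{Collin} O. Collin, G. Giacomin, R. L. Greenblatt, and Y. Hu, arXiv:2501.08797.
\bibitem{DharSen} A. Dhar and D. Sen, Phys. Rev. B {\bf 73}, 085119 (2006).
\bibitem{BBE} M. Babillot, P. Bougerol, and L. Elie, Ann. Probab. {\bf 25}, 478 (1997).
\bibitem{Mahan} G. D. Mahan and J. O. Sofo, Proc. Natl. Acad. Sci. USA {\bf 93}, 7436 (1996).
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971), Chaps. XI and XII.
\end{thebibliography}

\end{document}
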